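\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Jarn\'ik's problem on ordinary and uniform exponents \\ in Diophantine approximation with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
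\newcommand{\lle}{\preccurlyeq}

\begin{document}

\maketitle

\begin{abstract}
  We determine the joint spectrum of the ordinary and the uniform weighted Diophantine exponents in two settings: simultaneous approximation and approximation by one linear form. In both settings the dimension and the weights are arbitrary. The case of equal weights is the theorem of Marnat and Moshchevitin, for which we thus get a short proof. For systems of linear forms in which one form has a greater weight than the others, we determine the part of the spectrum where the uniform exponent exceeds an explicit bound.
\end{abstract}

\section{Introduction}

In 1954 V.\,Jarn\'ik \cite{jarnik} showed that if the uniform Diophantine exponent is large, then the ordinary exponent is larger still. The problem of finding the exact relation between the two was solved for vectors and for single linear forms by A.\,Marnat and N.\,Moshchevitin \cite{marnat_moshchevitin}. Their theorem treats all the coordinates on an equal footing. Our purpose is to solve the same problem when the coordinates carry arbitrary weights.

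\subsection{Weighted exponents}

Let $\Theta=(\theta_{ij})$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n$. Fix weights
\[
  \sigma_1\geq\ldots\geq\sigma_m>0,\qquad
  \rho_1\geq\ldots\geq\rho_n>0,\qquad
  \sum_{j=1}^m\sigma_j=\sum_{i=1}^n\rho_i=1,
\]
and for $\vec x\in\R^m$, $\vec y\in\R^n$ put
$|\vec x|_{\pmb\sigma}=\max_j|x_j|^{1/\sigma_j}$,
$|\vec y|_{\pmb\rho}=\max_i|y_i|^{1/\rho_i}$.

\begin{definition}
  The \emph{ordinary exponent} $\omega=\omega_{\pmb\sigma,\pmb\rho}(\Theta)$ is the supremum of those $\gamma$ for which the inequalities
  \[
    |\vec x|_{\pmb\sigma}\leq t,\qquad
    |\Theta\vec x-\vec y|_{\pmb\rho}\leq t^{-\gamma}
  \]
  have a nonzero solution $(\vec x,\vec y)\in\Z^d$ for an unbounded set of $t>0$. If a solution is required for all large $t$, we get the \emph{uniform exponent} $\hat\omega=\hat\omega_{\pmb\sigma,\pmb\rho}(\Theta)$.
\end{definition}

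By Minkowski's theorem $\omega\geq\hat\omega\geq1$.

\begin{definition}
  We call a vector or a matrix \emph{totally irrational} if its entries together with $1$ are linearly independent over $\Q$. The \emph{joint spectrum} $\cS_{\pmb\sigma,\pmb\rho}\subset[1,+\infty]^2$ is the set of the pairs $(\hat\omega,\omega)$ attained at totally irrational $\Theta$.
\end{definition}

Most of the known relations between weighted exponents are transference inequalities, which compare $\Theta$ with its transpose. They are due to S.\,Chow, A.\,Ghosh, L.\,Guan, A.\,Marnat and D.\,Simmons \cite{cggms} and to O.\,N.\,German \cite{german_weights}; see also the survey \cite{german_survey}. For $d=3$, A.\,Marnat \cite{marnat_twisted} mentions weighted analogues of M.\,Laurent's inequalities \cite{laurent} obtained in his thesis, and points out that there is no construction showing them to be sharp. Vectors with a large weighted uniform exponent were produced in \cite{kmw}, \cite{datta_tamam}. To the best of our knowledge, $\cS_{\pmb\sigma,\pmb\rho}$ has not been determined for any choice of unequal weights.

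\subsection{Simultaneous approximation}

Let $m=1$. For equal weights the spectrum was found by M.\,Laurent \cite{laurent} in the case $n=2$, and the optimal inequality for $n=3$ is due to N.\,Moshchevitin \cite{moshchevitin_3}. The general answer was conjectured by W.\,M.\,Schmidt and L.\,Summerer \cite{schmidt_summerer} and established in \cite{marnat_moshchevitin}; other proofs were given in \cite{npr}, \cite{rivard_cooke}. In our normalisation it reads as follows.

\begin{theorem}[Marnat, Moshchevitin]\label{t:MM_simultaneous}
  Let $m=1$, $n\geq2$, and $\rho_i=1/n$ for all $i$. Then $\cS_{\pmb\sigma,\pmb\rho}$ consists of the pairs $1\leq\hat\omega\leq\omega\leq+\infty$ with finite $\hat\omega$ such that
  \[
    \frac{\hat\omega}{n}\sum_{i=1}^n\Big(\frac{\hat\omega}{\omega}\Big)^{n-i}\leq1.
  \]
\end{theorem}

In Section \ref{sec:simultaneous} (Theorem \ref{t:simultaneous}) we prove that for arbitrary weights the spectrum is described by the $n$ inequalities
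\begin{equation}\label{eq:main_simultaneous}
  \hat\omega\sum_{i=1}^r\rho_i\Big(\frac{\hat\omega}{\omega}\Big)^{r-i}\leq1,
  \qquad r=1,\ldots,n.
\end{equation}
For $\omega=+\infty$ the left-hand side is read as $\hat\omega\rho_r$. Two things happen here that do not happen for equal weights. If the weights are pairwise distinct, then none of the $n$ inequalities can be omitted. And if $\rho_1>\rho_2$, then $\hat\omega$ can take its greatest possible value while $\omega$ stays finite.

\subsection{Linear forms}

The second half of the main result of \cite{marnat_moshchevitin} concerns the case $n=1$.

\begin{theorem}[Marnat, Moshchevitin]\label{t:MM_form}
  Let $n=1$, $m\geq2$, and $\sigma_j=1/m$ for all $j$. Then $\cS_{\pmb\sigma,\pmb\rho}$ consists of the pairs $1\leq\hat\omega\leq\omega\leq+\infty$ such that either $\omega=+\infty$, or
  \[
    \frac1m\sum_{j=1}^m\Big(\frac{\omega}{\hat\omega}\Big)^{m-j}\geq\hat\omega.
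  \]
\end{theorem}

For $m,n\geq2$ and equal weights, lower bounds for $\omega/\hat\omega$ can be found in \cite{jarnik}, \cite{moshchevitin_two}, and, under the assumption that consecutive best approximations are linearly independent, in \cite{schleischitz}.

In Section \ref{sec:forms} we show that the inequality
\begin{equation}\label{eq:main_forms}
  \sum_{j=1}^m\sigma_j\Big(\frac{\omega}{\hat\omega}\Big)^{m-j}\geq\rho_1\hat\omega
\end{equation}
describes the whole spectrum for $n=1$ and arbitrary weights (Theorem \ref{t:form}). For $m,n\geq2$ and $\rho_1>\rho_2$ it describes the part of the spectrum where $\hat\omega$ is not less than an explicit constant (Theorem \ref{t:system}).

\vskip 5mm
The plan of the paper is the following. Section \ref{sec:local} contains the tools for proving \eqref{eq:main_simultaneous} and \eqref{eq:main_forms}. As in \cite{moshchevitin_3}, \cite{marnat_moshchevitin}, \cite{npr}, we work with the subspaces spanned by consecutive minimal points. Those papers estimate the heights of such subspaces, whereas we estimate each Pl\"ucker coordinate separately. Section \ref{sec:construction} contains the construction on which all our examples are based. For equal weights examples come from D.\,Roy's theorem \cite{roy}. Its extension to general diagonal flows by O.\,N.\,Solan \cite{solan} produces lattices, which for unequal weights need not correspond to matrices. We construct the approximating integer points directly, by prescribing their minors. Sections \ref{sec:simultaneous} and \ref{sec:forms} apply these tools to simultaneous approximation and to linear forms. Theorems \ref{t:MM_simultaneous} and \ref{t:MM_form} are not used in the proofs.

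\section{Minimal points and rational subspaces}\label{sec:local}

\subsection{Minimal points}

Suppose the first row of $\Theta$ is totally irrational. For $s\geq0$ put
\[
  \psi(s)=\max\Big\{ -\log|\Theta\vec x-\vec y|_{\pmb\rho}\ \Big|\ (\vec x,\vec y)\in\Z^d\setminus\{\vec 0\},\ |\vec x|_{\pmb\sigma}\leq e^s \Big\}.
\]
This is a nondecreasing step function, $\psi(s)\geq s$, and
\begin{equation}\label{eq:psi}
  \hat\omega=\liminf_{s\to+\infty}\frac{\psi(s)}s\,,\qquad
  \omega=\limsup_{s\to+\infty}\frac{\psi(s)}s\,.
\end{equation}
Its jumps give rise to the \emph{minimal points} $\vec z_k=(\vec x_k,\vec y_k)\in\Z^d$. The numbers $X_k=|\vec x_k|_{\pmb\sigma}>1$ increase to infinity, the numbers $Y_k=|\Theta\vec x_k-\vec y_k|_{\pmb\rho}<1$ decrease to zero, and $\psi(s)=-\log Y_k$ for $X_k\leq e^s<X_{k+1}$.

Let $0<\alpha<\hat\omega$, $\omega<\beta<+\infty$, and $g=\beta/\alpha$. By \eqref{eq:psi} we have $X_k^{-\beta}\leq Y_k\leq X_{k+1}^{-\alpha}$ for large $k$. Therefore, for large $k$,
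\begin{equation}\label{eq:minimal_points}
  Y_k\leq X_{k+1}^{-\alpha},\qquad
  X_{k+1}\leq X_k^g,\qquad
  Y_{k+1}\geq Y_k^g.
\end{equation}

In our examples the exponents will be computed by means of the next statement.

\begin{lemma}\label{l:computing}
  Let $s_k$, $t_k$ be positive numbers, $s_k\to\infty$. Suppose that for every $\e\in(0,1)$ and all large $k$
  \begin{equation}\label{eq:computing}
    \psi\big((1+\e)s_k\big)\geq(1-\e)t_{k+1},\qquad
    \psi\big((1-\e)s_k\big)\leq(1+\e)t_k.
  \end{equation}
  Then $\hat\omega=\liminf(t_k/s_k)$ and $\omega=\limsup(t_{k+1}/s_k)$.
\end{lemma}

\begin{proof}
  Relations \eqref{eq:psi} and \eqref{eq:computing} give at once $\hat\omega\leq\liminf(t_k/s_k)$ and $\omega\geq\limsup(t_{k+1}/s_k)$. Now let $s$ be large. Choose the greatest $k$ with $(1+\e)s_k\leq s$ and the greatest $l$ with $(1-\e)s_l\leq s$. As $\psi$ is monotone,
  \[
    \frac{1-\e}{1+\e}\cdot\frac{t_{k+1}}{s_{k+1}}
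    \leq\frac{\psi(s)}s\leq
    \frac{1+\e}{1-\e}\cdot\frac{t_{l+1}}{s_l}\,.
  \]
  This gives the two opposite inequalities.
\end{proof}

\subsection{Pl\"ucker coordinates}

Let $V$ be a rational subspace of $\R^d$ of dimension $h\geq1$, and let $\vec u_1,\ldots,\vec u_h$ be a basis of $V\cap\Z^d$. Given real linear forms $\ell_1,\ldots,\ell_h$, put
\[
  [V;\ell_1,\ldots,\ell_h]=\big|\det\big(\ell_i(\vec u_j)\big)\big|.
\]
This number depends neither on the basis, nor on the order of the forms. It is nonzero if and only if the forms are linearly independent on $V$. We write $\ell_I$ for the collection $(\ell_i)_{i\in I}$.

\begin{lemma}\label{l:laplace}
  Let $W$ be a rational subspace of dimension $h\geq1$, let $\vec w\in W$, $\vec z\in\Z^d\setminus W$, and $V=W+\R\vec z$. Let $\ell_0$ and $\ell_i$, $i\in I$, be linear forms, where $|I|=h$, $0\notin I$. Then

  \vskip1.5mm
  \textup{(i)}
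  $\displaystyle
   [V;\ell_0,\ell_I]\leq|\ell_0(\vec z)|\,[W;\ell_I]+\sum_{i\in I}|\ell_i(\vec z)|\,[W;\ell_0,\ell_{I\setminus\{i\}}]$;

  \vskip1.5mm
  \textup{(ii)}
  $\displaystyle
   |\ell_0(\vec w)|\,[W;\ell_I]\leq\sum_{i\in I}|\ell_i(\vec w)|\,[W;\ell_0,\ell_{I\setminus\{i\}}]$.
\end{lemma}

\begin{proof}
  Append $\vec z$ to a basis of $W\cap\Z^d$ and evaluate the $h+1$ forms at these $h+1$ points. The points generate a sublattice of finite index in $V\cap\Z^d$, so the determinant of the values is at least $[V;\ell_0,\ell_I]$ in absolute value. Expanding it along the column of $\vec z$ we get \textup{(i)}. If $\vec w$ is appended instead, the determinant vanishes, and the same expansion gives \textup{(ii)}.
\end{proof}

The sizes of Pl\"ucker coordinates will be expressed through the following sums. Given $g\geq1$, $a_1\geq\ldots\geq a_N\geq0$, and $I=\{i_1<\ldots<i_h\}\subset\{1,\ldots,N\}$, put
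\begin{equation}\label{eq:P}
  P(I)=\sum_{s=1}^ha_{i_s}g^{s-h},\qquad
  P_r=P(\{1,\ldots,r\}).
\end{equation}
Thus $P_0=0$ and $P_r=a_r+P_{r-1}/g$. For equal $a_i$ the numbers $1-P_r$ already appear in \cite{npr}. In $P(I)$ a nonincreasing sequence is paired with a nondecreasing one. So, by the rearrangement inequality, no other pairing gives a smaller sum. In particular,
\begin{equation}\label{eq:rearrangement}
  a_i+P(I\setminus\{i\})/g\geq P(I)\qquad\text{for each }i\in I.
\end{equation}

\section{Sequences of integer points with prescribed minors}\label{sec:construction}

The denominators of the points we are going to construct will satisfy $\log q_{k+1}\sim g\log q_k$, as in the regular graph of \cite{schmidt_summerer}. A constant $g$ yields a boundary point of the spectrum. To get the other points we let $g$ oscillate slowly.

\subsection{Slowly varying ratios}\label{sec:slow}

Let $1\leq g^-\leq g^+\leq+\infty$. Fix a sequence $(g_k)_{k\geq10}$ such that
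\[
  1+\frac1{\log k}\leq g_k\leq\log k,\qquad
  |g_{k+1}-g_k|\leq k^{-1/2},
\]
\[
  \liminf_{k\to\infty}g_k=g^-,\qquad\limsup_{k\to\infty}g_k=g^+.
\]
It exists, since the intervals $[1+1/\log k,\log k]$ increase and exhaust $(1,+\infty)$, and since $\sum k^{-1/2}$ diverges. Put
\[
  Q_{10}=1,\qquad Q_{k+1}=g_kQ_k.
\]
Then $Q_k$ grows faster than any power of $k$.

\begin{definition}
  A sequence is \emph{negligible} if it is $O\big(k^{-1/2}(\log k)^CQ_k\big)$ for some $C$. We write $u_k\lle e^{E_k}$ if there is a negligible sequence $\nu_k$ such that $|u_k|\leq e^{E_k+\nu_k}$ for large $k$. We write $u_k\approx e^{E_k}$ if $u_k>0$ and $\log u_k-E_k$ is negligible.
\end{definition}

A negligible sequence is $o\big(Q_k/(\log k)^C\big)$ for every $C$, and it remains negligible after a fixed shift of the index.

Let us call a function on $(1,+\infty)$ \emph{tame} if it is bounded and Lipschitz. For a tame $f$ and a fixed $l\in\Z$ the sequences
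\[
  \big(f(g_{k+l})-f(g_k)\big)Q_{k+l}
  \qquad\text{and}\qquad
  Q_{k+l}-g_k^lQ_k
\]
are negligible. We use this without further mention, along with the following convention: \emph{in a formula containing $Q_k$ or $Q_{k+1}$, the letter $g$ stands for $g_k$, and all functions of $g$ are evaluated at $g_k$.}

\begin{lemma}\label{l:summation}
  Let $f$ be tame.

  \vskip1.5mm
  \textup{(i)} If $f\geq0$ and $u_k\lle e^{fQ_k}$, then $\sum_{10\leq l\leq k}|u_l|\lle e^{fQ_k}$.

  \vskip1.5mm
  \textup{(ii)} If $f(g)\geq1-1/g$ for all $g$ and $u_k\lle e^{-fQ_k}$, then $\sum_{l\geq k}|u_l|\lle e^{-fQ_k}$.
\end{lemma}

\begin{proof}
  If $l\leq k-2\log^2k$, then $Q_l\leq(1+1/\log k)^{-2\log^2k}Q_k\leq Q_k/k$, so $|u_l|\leq e^{O(Q_k/k)}$. For the remaining $l\leq k$ we have
  \[
    f(g_l)Q_l\leq f(g_l)Q_k\leq\big(f(g_k)+O(k^{-1/2}\log^2k)\big)Q_k.
  \]
  There are fewer than $k$ summands and $\log k$ is negligible. This proves \textup{(i)}.

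  In \textup{(ii)} there is a $C$ such that $|u_k|\leq e^{-E_k}$ for large $k$, where
  \[
    E_k=\big(f(g_k)-k^{-1/2}(\log k)^C\big)Q_k.
  \]
  Since $f(g_k)\geq1/(1+\log k)$, we have for large $k$
  \[
    E_{k+1}/E_k=g_k\big(1+O(k^{-1/3})\big)\geq1+\frac1{2\log k}\,.
  \]
  Hence $E_{k+1}\geq E_k+1$ for large $k$, and the sum does not exceed $2e^{-E_k}$.
\end{proof}

\subsection{Prescribing the minors}

Let $N\geq2$. We number the coordinates in $\R^{N+1}$ from $0$ to $N$. Given a sequence of points $\vec v_k\in\Z^{N+1}$ and $0\leq r\leq N$, denote by $\Delta_r(k)$ the determinant formed by the coordinates $0,\ldots,r$ of the columns $\vec v_{k-r},\ldots,\vec v_k$.

\begin{lemma}\label{l:minors}
  For any numbers $H_r(k)\geq1$, $0\leq r\leq N$, $k\geq10$, there is a sequence of points $\vec v_k\in\Z^{N+1}$ such that all the $\Delta_r(k)$ are positive and
  \begin{equation}\label{eq:minors}
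    H_r(k)\leq\Delta_r(k)\leq H_r(k)+\Delta_r(k-1),\qquad 0\leq r\leq N,\ \ k\geq10.
  \end{equation}
\end{lemma}

\begin{proof}
  For $k\leq9$ take $\vec v_k=(1,k,\ldots,k^N)$. The corresponding $\Delta_r(k)$ are positive Vandermonde determinants. For $k\geq10$ let us look for $\vec v_k$ in the form
  \[
    \vec v_k=c_0\vec v_{k-1}+c_1\vec v_{k-2}+\ldots+c_N\vec v_{k-1-N},\qquad c_s\in\Z.
  \]
  Then $\Delta_r(k)$ is a linear form in $c_r,\ldots,c_N$ only, and the coefficient of $c_r$ is $\pm\Delta_r(k-1)\neq0$. So we can choose $c_N,c_{N-1},\ldots,c_0$ one after another to satisfy \eqref{eq:minors} for $r=N,N-1,\ldots,0$.
\end{proof}

\subsection{The limit point}

\begin{definition}
  A family of tame functions $a_1,\ldots,a_N$ is \emph{admissible} if for every $g>1$, in the notation \eqref{eq:P},
  \[
    a_1\geq\ldots\geq a_N\geq1-1/g,\qquad P_N=1.
  \]
\end{definition}

\begin{proposition}\label{prop:construction}
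  For every admissible family there are a totally irrational $\pmb\theta\in\R^N$ and points $\vec v_k=(q_k,\vec p_k)\in\Z\oplus\Z^N$ such that

  \vskip1.5mm
  \textup{(i)} $\Delta_r(k)\neq0$ for all $r$ and $k$;

  \vskip1.5mm
  \textup{(ii)} $q_k\approx e^{Q_k}$;

  \vskip1.5mm
  \textup{(iii)} the vectors $\pmb\xi_k=q_k\pmb\theta-\vec p_k$ satisfy $\xi_{k,i}\lle e^{-a_iQ_{k+1}}$, $i=1,\ldots,N$.
\end{proposition}

\begin{proof}
  The identity $1-P_{r-1}=g(1-P_r)+g(a_r-1+1/g)$ shows, by descending induction, that the tame functions $1-P_r$ are nonnegative. Apply Lemma \ref{l:minors} with $H_r(k)=e^{(1-P_r)Q_k}$. Summing \eqref{eq:minors} over $k$ and using Lemma \ref{l:summation}\,(i) we get
  \begin{equation}\label{eq:Delta}
    \Delta_r(k)\approx e^{(1-P_r)Q_k},\qquad r=0,\ldots,N.
  \end{equation}
  As $q_k=\Delta_0(k)$, statements \textup{(i)} and \textup{(ii)} hold.

  Let us estimate the differences $\pmb\delta_k=\vec p_k/q_k-\vec p_{k-1}/q_{k-1}$. For $1\leq r\leq i\leq N$ denote by $M_{r,i}(k)$ the determinant formed by the coordinates $1,\ldots,r-1,i$ of the columns $\pmb\delta_{k-r+1},\ldots,\pmb\delta_k$. Put $M_r(k)=M_{r,r}(k)$ and $M_0(k)=1$. Column operations give $\Delta_r(k)=q_{k-r}\cdots q_k\,M_r(k)$. Hence, by \eqref{eq:Delta},
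  \begin{equation}\label{eq:F}
    F_r(k):=\frac{M_r(k)}{M_{r-1}(k-1)}
    =\frac{\Delta_r(k)}{q_k\Delta_{r-1}(k-1)}
    \approx e^{-(a_r+1/g)Q_k},\qquad r=1,\ldots,N.
  \end{equation}
  We recover $\pmb\delta_k$ from these quotients by a discrete version of G.\,P\'olya's factorisation through Wronskians \cite{polya}. For $r<i$ apply the Desnanot--Jacobi identity to the last two rows and the two extreme columns of $M_{r+1,i}(k)$:
  \[
    \pm M_{r+1,i}(k)M_{r-1}(k-1)=M_{r,i}(k)M_r(k-1)-M_{r,i}(k-1)M_r(k).
  \]
  In terms of $T_{r,i}(k)=M_{r,i}(k)/M_r(k)$ this means that
  \begin{equation}\label{eq:T_difference}
    T_{r,i}(k)-T_{r,i}(k-1)=\pm\,T_{r+1,i}(k)\,\frac{F_{r+1}(k)}{F_r(k)}\,.
  \end{equation}
  We claim that
  \begin{equation}\label{eq:T}
    T_{r,i}(k)\lle e^{(a_r-a_i)Q_k},\qquad 1\leq r\leq i\leq N.
  \end{equation}
  For $r=i$ this is true, as $T_{i,i}(k)=1$. If it is true for $r+1$, then by \eqref{eq:F} the right-hand side of \eqref{eq:T_difference} is $\lle e^{(a_r-a_i)Q_k}$. Since $a_r\geq a_i$, Lemma \ref{l:summation}\,(i) gives \eqref{eq:T} for $r$.

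  Taking $r=1$ we get
  \[
    \delta_{k,i}=T_{1,i}(k)F_1(k)\lle e^{-(a_i+1/g)Q_k}.
  \]
  By Lemma \ref{l:summation}\,(ii) the points $\vec p_k/q_k$ converge to some $\pmb\theta$, and
  \[
    \theta_i-p_{k,i}/q_k=\sum_{l>k}\delta_{l,i}\lle e^{-(a_i+1/g)Q_{k+1}}=e^{-a_iQ_{k+1}-Q_k}.
  \]
  This proves \textup{(iii)}.

  Finally, $a_i(g_k)\geq1/(1+\log k)$, so $\pmb\xi_k\to\vec 0$. If an integer vector is orthogonal to $(1,\pmb\theta)$, then its inner products with $\vec v_k$ tend to zero, and therefore vanish for large $k$. As $\Delta_N(k)\neq0$, this vector is zero. Thus $\pmb\theta$ is totally irrational.
\end{proof}

We shall need one estimate for determinants composed of the errors.

\begin{lemma}\label{l:determinant}
  Let $I\subset\{1,\ldots,N\}$, $|I|=h$. Suppose that vectors $\pmb\eta_1,\ldots,\pmb\eta_h\in\R^N$, depending on $k$, satisfy
  \begin{equation}\label{eq:levels}
    \eta_{s,i}\lle\exp\big(-a_ig^{s-h}Q_k\big),\qquad i\in I,\ \ s=1,\ldots,h.
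  \end{equation}
  Then $\det(\eta_{s,i})_{1\leq s\leq h,\ i\in I}\lle e^{-P(I)Q_k}$. Condition \eqref{eq:levels} holds for $\pmb\eta_s=\pmb\xi_l$ whenever $k-h+s-1\leq l\leq k$.
\end{lemma}

\begin{proof}
  By the rearrangement inequality each of the $h!$ terms of the determinant is $\lle e^{-P(I)Q_k}$. The last assertion follows from Proposition \ref{prop:construction}\,(iii), since $Q_{l+1}\geq Q_{k-h+s}$.
\end{proof}

In particular, the Lemma applies to any $h$ of the vectors $\pmb\xi_{k-h},\ldots,\pmb\xi_k$, taken in their natural order.

\section{Simultaneous approximation}\label{sec:simultaneous}

In this Section $m=1$, $n\geq2$, and $\Theta$ is a column $\pmb\theta=(\theta_1,\ldots,\theta_n)$. For $\vec z=(x,\vec y)$ we put
\[
  \ell_0(\vec z)=x,\qquad \ell_i(\vec z)=\theta_ix-y_i,\quad i=1,\ldots,n.
\]

\subsection{The inequalities}

\begin{proposition}\label{prop:simultaneous_inequalities}
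  If $\pmb\theta$ is totally irrational, then $\hat\omega\leq1/\rho_1$ and \eqref{eq:main_simultaneous} holds.
\end{proposition}

\begin{proof}
  It is classical that the uniform exponent of the single irrational number $\theta_1$ equals $1$. Hence $\hat\omega\rho_r\leq\hat\omega\rho_1\leq1$, which settles the case $\omega=+\infty$.

  Let $\omega$ be finite. Take $\alpha$, $\beta$, $g$ as in \eqref{eq:minimal_points} and put $a_i=\alpha\rho_i$. It is enough to prove that $P_r\leq1$ for each $r$, and then to let $\alpha\to\hat\omega$, $\beta\to\omega$. Assume the contrary, and let $r$ be the least index with $P_r>1$. Then
  \begin{equation}\label{eq:small_sets}
    P(I)\leq P_{|I|}\leq1\qquad\text{whenever }|I|<r.
  \end{equation}
  Let us discard the coordinates $y_{r+1},\ldots,y_n$ of the minimal points, keeping the notation $\vec z_k$ for the resulting points of $\Z^{r+1}$. Fix a large $k_0$ and denote by $V_k$ the span of $\vec z_{k_0},\ldots,\vec z_k$. The points $\vec z_k/x_k$ tend to $(1,\theta_1,\ldots,\theta_r)$, which lies in no proper rational subspace. So there is a least $k_1$ with $V_{k_1}=\R^{r+1}$.

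  We claim that for $k_0\leq k\leq k_1$, $h=\dim V_k-1$, and every $I\subset\{1,\ldots,r\}$ with $|I|=h$
  \begin{equation}\label{eq:claim_simultaneous}
    [V_k;\ell_0,\ell_I]\leq C_hX_k^{1-P(I)},\qquad C_h=2^hh!.
  \end{equation}
  For $k=k_0$ this is obvious. Let $k>k_0$. If $V_k=V_{k-1}$, then $h<r$, and \eqref{eq:claim_simultaneous} passes from $k-1$ to $k$ in view of \eqref{eq:small_sets}. Otherwise we apply both parts of Lemma \ref{l:laplace} with $W=V_{k-1}$, $\vec w=\vec z_{k-1}$, $\vec z=\vec z_k$. By \eqref{eq:minimal_points} neither $|\ell_i(\vec z_{k-1})|$, nor $|\ell_i(\vec z_k)|$ exceeds $X_k^{-a_i}$, and $X_{k-1}\geq X_k^{1/g}$. Hence
  \begin{align*}
    [V_k;\ell_0,\ell_I]
    & \leq\sum_{i\in I}\Big(\frac{X_k}{X_{k-1}}+1\Big)X_k^{-a_i}\,[V_{k-1};\ell_0,\ell_{I\setminus\{i\}}] \\
    & \leq2C_{h-1}\sum_{i\in I}X_k^{1-a_i}X_{k-1}^{-P(I\setminus\{i\})}
      \leq2C_{h-1}\sum_{i\in I}X_k^{1-a_i-P(I\setminus\{i\})/g}.
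  \end{align*}
  Together with \eqref{eq:rearrangement} this proves \eqref{eq:claim_simultaneous}.

  For $k=k_1$ the left-hand side of \eqref{eq:claim_simultaneous} equals $1$. Thus $1\leq C_rX_{k_0}^{1-P_r}$, which is false for large $k_0$.
\end{proof}

\subsection{Vectors with prescribed exponents}

Put
\begin{equation}\label{eq:A}
  A(g)=\bigg(\max_{1\leq r\leq n}\ \sum_{i=1}^r\rho_ig^{i-r}\bigg)^{-1}.
\end{equation}
This function is tame, nondecreasing, and continuous on $[1,+\infty]$, with $A(1)=1$ and $A(+\infty)=1/\rho_1$. Inequalities \eqref{eq:main_simultaneous} say precisely that $\hat\omega\leq A(\omega/\hat\omega)$.

\begin{lemma}\label{l:admissible_simultaneous}
  The functions $a_i=\max(A\rho_i,\,1-1/g)$, $i=1,\ldots,n$, form an admissible family. If the maximum in \eqref{eq:A} is attained at $r$ for a given $g$, then for this $g$ we have $a_i=A\rho_i$ for $i\leq r$, and $P_r=1$.
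\end{lemma}

\begin{proof}
  The numbers $B_s=A\sum_{i=1}^s\rho_ig^{i-s}$ satisfy $B_s=A\rho_s+B_{s-1}/g$ and $B_s\leq B_r=1$. Taking $s=r$ and $s=r+1$ we get
  \begin{equation}\label{eq:threshold}
    A\rho_r\geq1-1/g\geq A\rho_{r+1},
  \end{equation}
  where $\rho_{n+1}=0$. So $a_i=A\rho_i$ for $i\leq r$, and $a_i=1-1/g$ for $i>r$. Therefore, $P_r=B_r=1$, and the relation $P_s=a_s+P_{s-1}/g$ gives $P_{r+1}=\ldots=P_n=1$. The other requirements of admissibility are evident.
\end{proof}

\begin{proposition}\label{prop:simultaneous_examples}
  For any $1\leq g^-\leq g^+\leq+\infty$ there is a totally irrational $\pmb\theta\in\R^n$ with
  \[
    \hat\omega=A(g^-),\qquad\omega=g^+A(g^+).
  \]
\end{proposition}

\begin{proof}
  Apply Proposition \ref{prop:construction} with $N=n$ to the family of Lemma \ref{l:admissible_simultaneous}. By Lemma \ref{l:computing} it suffices to verify \eqref{eq:computing} for $s_k=Q_k$, $t_k=A(g_k)Q_k$. The first inequality is provided by the point $\vec v_k$, since $a_i\geq A\rho_i$.

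  To prove the second one, let $k$ be large and let $\vec z=(x,\vec y)\in\Z^{n+1}$ satisfy
  \[
    |x|\leq e^{(1-\e)Q_k},\qquad
    |\ell_i(\vec z)|\leq e^{-(1+\e)A\rho_iQ_k},\quad i=1,\ldots,n.
  \]
  We have to show that $\vec z=\vec 0$. Let $r$ be an index at which the maximum in \eqref{eq:A} is attained for $g=g_k$. Then $P_r=1$, and the vector $\pmb\eta=e^{\e\rho_nQ_k}(x\pmb\theta-\vec y)$ satisfies $|\eta_i|\leq e^{-a_iQ_k}$ for $i\leq r$.

  Replace any one of the points $\vec v_{k-r},\ldots,\vec v_k$ in $\Delta_r(k)$ by $\vec z$. We get an integer $D$, which is, up to sign, the determinant of the values of $\ell_0,\ldots,\ell_r$ at the new $r+1$ points. Expand it along the row of $\ell_0$. The cofactor of $x$ is composed of $r$ of the vectors $\pmb\xi_{k-r},\ldots,\pmb\xi_k$. Every other cofactor is composed of $r-1$ of these vectors and of $e^{-\e\rho_nQ_k}\pmb\eta$. Lemma \ref{l:determinant} with $I=\{1,\ldots,r\}$ applies in both cases, $\pmb\eta$ being placed last. It gives, uniformly in $\vec z$,
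  \[
    D\lle e^{-\e\rho_nQ_k}.
  \]
  So $D=0$, whichever point has been replaced. As $\Delta_r(k)\neq0$, Cramer's rule shows that $(x,y_1,\ldots,y_r)=\vec 0$. Then $|y_i|=|\ell_i(\vec z)|<1$ for all $i$, and $\vec z=\vec 0$.
\end{proof}

\subsection{The spectrum}

\begin{theorem}\label{t:simultaneous}
  Let $m=1$, $n\geq2$, and let the weights $\pmb\rho$ be arbitrary. Then $\cS_{\pmb\sigma,\pmb\rho}$ consists of the pairs $(\alpha,\beta)$ such that $1\leq\alpha\leq\beta\leq+\infty$, $\alpha<+\infty$, and
  \[
    \alpha\sum_{i=1}^r\rho_i\Big(\frac\alpha\beta\Big)^{r-i}\leq1,\qquad r=1,\ldots,n.
  \]
\end{theorem}

\begin{proof}
  The conditions are necessary by Proposition \ref{prop:simultaneous_inequalities}. Suppose they hold. Then $A(1)\leq\alpha\leq A(\beta/\alpha)$, so $\alpha=A(g^-)$ for some $g^-\in[1,\beta/\alpha]$. Since $g^-A(g^-)\leq\beta$, we have $\beta=g^+A(g^+)$ for some $g^+\in[g^-,+\infty]$. Now Proposition \ref{prop:simultaneous_examples} gives the required vector.
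\end{proof}

\begin{corollary}
  The uniform exponent of a totally irrational vector in $\R^n$, $n\geq2$, takes every value in $[1,1/\rho_1]$. The values of $\omega$ compatible with $\hat\omega=1/\rho_1$ are those with $\omega\geq1/(\rho_1-\rho_2)$, where $1/0=+\infty$.
\end{corollary}

\begin{proof}
  For the first statement take $\beta=+\infty$. For the second one put $\alpha=1/\rho_1$, $a_i=\alpha\rho_i$, $g=\beta/\alpha$. Then $P_1=1$, and the inequality $P_2\leq1$ is equivalent both to $\beta\geq1/(\rho_1-\rho_2)$ and to $a_2\leq1-1/g$. The latter implies by induction that $P_r\leq1$ for all $r$.
\end{proof}

That the endpoint $1/\rho_1$ is attained also follows from the results of S.\,Datta and N.\,Tamam \cite{datta_tamam}.

\begin{remark}
  The continuous function $(1-1/g)/A(g)$ takes every value between $0$ and $\rho_1$. If $\rho_r>\rho_{r+1}$, choose $g$ for which its value lies in $(\rho_{r+1},\rho_r)$. By \eqref{eq:threshold} the maximum in \eqref{eq:A} is then attained at $r$ only. So in this case the $r$-th inequality in Theorem \ref{t:simultaneous} does not follow from the others.
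\end{remark}

\section{Linear forms}\label{sec:forms}

In this Section $m\geq2$ and $n\geq1$. For $\vec z=(\vec x,\vec y)$ we denote by $L_i(\vec z)$ the $i$-th coordinate of $\Theta\vec x-\vec y$, and we regard $x_1,\ldots,x_m$ as linear forms in $\vec z$. We also put
\[
  S(g)=\sum_{j=1}^m\sigma_jg^{m-j},\qquad
  S_0(g)=\sum_{j=1}^{m-1}\sigma_jg^{m-1-j},
\]
so that $S(g)=gS_0(g)+\sigma_m$. The function $S$ is an increasing bijection of $[1,+\infty]$ onto itself.

\subsection{The inequality}

The argument mirrors that of Proposition \ref{prop:simultaneous_inequalities}, with new points being added to a subspace from the left. There is one more difficulty: for $m\geq2$ all but finitely many minimal points may lie in a proper subspace (see \cite{moshchevitin_survey}).

\begin{proposition}\label{prop:forms_inequality}
  Suppose the first row of $\Theta$ is totally irrational and $\omega<+\infty$. Then
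  \[
    S(\omega/\hat\omega)\geq\rho_1\hat\omega
    \qquad\text{or}\qquad
    S_0(\omega/\hat\omega)\geq\rho_n\hat\omega.
  \]
\end{proposition}

\begin{proof}
  Assume that both inequalities fail. Then we can choose $\alpha$, $\beta$, $g$ as in \eqref{eq:minimal_points} so that $S(g)<\rho_1\alpha$ and $S_0(g)<\rho_n\alpha$. Put $b_j=\sigma_j/\alpha$, and for $J=\{j_1<\ldots<j_h\}\subset\{1,\ldots,m\}$ put
  \[
    R(J)=\sum_{s=1}^hb_{j_s}g^{h-s}.
  \]
  Here two nonincreasing sequences are paired, so the rearrangement inequality gives
  \begin{equation}\label{eq:rearrangement_R}
    b_j+gR(J\setminus\{j\})\leq R(J)\qquad\text{for each }j\in J.
  \end{equation}
  Let us call a pair $(i,J)$ \emph{good} if $|J|<m$, or if $|J|=m$ and $i=1$. In the first case $R(J)\leq S_0(g)/\alpha$, and in the second one $R(J)=S(g)/\alpha$. So $R(J)<\rho_i$ for every good pair.

  Denote by $V_{k,l}$ the span of the minimal points $\vec z_k,\ldots,\vec z_l$. Everywhere below $k$ is large and $l\geq k$. We claim that for every good pair $(i,J)$ with $|J|=h=\dim V_{k,l}-1$
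  \begin{equation}\label{eq:claim_forms}
    [V_{k,l};L_i,x_J]\leq C_hY_k^{\rho_i-R(J)},\qquad C_h=2^hh!.
  \end{equation}
  Fix $l$ and argue by descending induction on $k$. The case $k=l$ is obvious. If $V_{k,l}=V_{k+1,l}$, then \eqref{eq:claim_forms} passes from $k+1$ to $k$, as the exponent is positive. Otherwise put $W=V_{k+1,l}$. By \eqref{eq:minimal_points} the $j$-th coordinates of $\vec x_k$ and $\vec x_{k+1}$ do not exceed $Y_k^{-b_j}$ in absolute value. By the induction hypothesis, the inequality $Y_{k+1}\geq Y_k^g$, and \eqref{eq:rearrangement_R}, we have for every $i'\in\{1,\ldots,n\}$
  \begin{equation}\label{eq:sum_forms}
    \sum_{j\in J}Y_k^{-b_j}\,[W;L_{i'},x_{J\setminus\{j\}}]
    \leq hC_{h-1}Y_{k+1}^{\rho_{i'}}Y_k^{-R(J)}.
  \end{equation}
  Choose $i'$ with $|L_{i'}(\vec z_{k+1})|=Y_{k+1}^{\rho_{i'}}$. Then Lemma \ref{l:laplace}\,(ii) with $\ell_0=L_{i'}$, $\vec w=\vec z_{k+1}$ gives
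  \[
    [W;x_J]\leq hC_{h-1}Y_k^{-R(J)}.
  \]
  Now Lemma \ref{l:laplace}\,(i) with $\ell_0=L_i$, $\vec z=\vec z_k$, and \eqref{eq:sum_forms} with $i'=i$ give
  \[
    [V_{k,l};L_i,x_J]\leq hC_{h-1}\big(Y_k^{\rho_i}+Y_{k+1}^{\rho_i}\big)Y_k^{-R(J)},
  \]
  and \eqref{eq:claim_forms} is proved. Note that its right-hand side does not depend on $l$ and tends to zero as $k\to\infty$.

  Let $\pi$ be the projection $(\vec x,\vec y)\mapsto\vec x$. Suppose that $V=V_{k,l}$ has dimension $h+1\leq m+1$ and that $\dim\pi(V)=h$. Then $V$ contains a primitive integer point $(\vec 0,\vec y)$. Complete it to a basis of $V\cap\Z^d$, and choose $J$ so that $x_J$ are coordinates on $\pi(V)$. We get $[V;L_i,x_J]\geq|y_i|$ for each $i$. Hence, by \eqref{eq:claim_forms}, $y_i=0$ whenever $(i,J)$ is good. Thus $h=m$ and $y_1=0$. As $l$ increases by $1$, the dimension of $V_{k,l}$ increases by at most $1$. So we have the following two facts.

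  \vskip1.5mm
  (a) If $\dim V_{k,l}\leq m$, then $\pi$ is injective on $V_{k,l}$.

  \vskip1.5mm
  (b) If $\dim V_{k,l}$ equals $m$ or $m+1$, then $\pi(V_{k,l})=\R^m$, and there is a unique rational linear form $\phi$ such that $y_1=\phi(\vec x)$ on $V_{k,l}$.

  \vskip1.5mm
  The span $U$ of all the $\vec z_l$ with $l\geq k$ does not depend on $k$ for large $k$. Suppose $\dim U\leq m$. By (a) the forms $x_j$ span the space dual to $U$, and $L_1$ does not vanish identically on $U$. So $[U;L_1,x_J]\neq0$ for some $J$. This contradicts \eqref{eq:claim_forms}, since $U=V_{k,l}$ with $k$ arbitrarily large.

  Suppose $\dim U>m$. For each large $k$ exactly one of the spaces $V_{k,l}$ has dimension $m$; denote it by $W_k$. The space $W_{k+1}+\R\vec z_k$ is of the kind described in (b), and it contains both $W_k$ and $W_{k+1}$. Therefore, the form $\phi=\phi_1x_1+\ldots+\phi_mx_m$ is the same for all the $W_k$. On $W_k$ we have $L_1=\sum_j(\theta_{1j}-\phi_j)x_j$, whence
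  \[
    [W_k;L_1,x_1,\ldots,x_{m-1}]=|\theta_{1m}-\phi_m|\cdot[W_k;x_1,\ldots,x_m]\geq|\theta_{1m}-\phi_m|>0.
  \]
  This again contradicts \eqref{eq:claim_forms}.
\end{proof}

\subsection{Forms with prescribed exponents}

The extremal linear forms are obtained from Proposition \ref{prop:construction} by passing to hyperplanes through consecutive points $\vec v_k$. First we have to find the appropriate admissible family. From now on let
\[
  b_j=\frac{\sigma_j}{S(g)}\,,\qquad j=1,\ldots,m,
\]
so that $\sum_jb_jg^{m-j}=1$, and let us define functions $a_j$ of $g$ by
\begin{equation}\label{eq:a_from_b}
  a_m=1-\frac{1-b_m}g\,,\qquad
  a_j-a_{j+1}=(b_j-b_{j+1})g^{m-1-j},\quad j=1,\ldots,m-1.
\end{equation}

\begin{lemma}\label{l:admissible_forms}
  The family $a_1,\ldots,a_m$ is admissible, and for each $j$

  \vskip1.5mm
  \textup{(i)} $P(\{1,\ldots,m\}\setminus\{j\})=1-b_j$;

  \vskip1.5mm
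  \textup{(ii)} $a_j\geq b_jg^{m-1}$;

  \vskip1.5mm
  \textup{(iii)} $a_j-b_j/g\geq1-1/g$.
\end{lemma}

\begin{proof}
  Adding up the relations \eqref{eq:a_from_b} we get
  \[
    a_1=1-\frac1g+\frac1g\sum_{j=1}^mb_jg^{m-j}-\sum_{j=2}^mb_jg^{m-j}=b_1g^{m-1}.
  \]
  Thus \textup{(ii)} is an equality for $j=1$, while \textup{(iii)} is an equality for $j=m$. Both extend to all $j$, since
  \[
    0\leq(b_j-b_{j+1})/g\leq a_j-a_{j+1}\leq(b_j-b_{j+1})g^{m-1}.
  \]
  We also see that $1\geq a_1\geq\ldots\geq a_m\geq1-1/g$. Being rational functions bounded on $[1,+\infty)$, the $a_j$ and the $b_j$ are tame.

  Denote the left-hand side of \textup{(i)} by $P^{(j)}$. We have
  \[
    P^{(j+1)}-P^{(j)}=(a_j-a_{j+1})g^{j+1-m}=b_j-b_{j+1},
  \]
  so $P^{(j)}+b_j$ does not depend on $j$. For $j=1$ this sum equals $P_m-a_1g^{1-m}+b_1=P_m$. For $j=m$ it equals $g(P_m-a_m)+b_m=gP_m-g+1$. As $g>1$, we conclude that $P_m=1$, and \textup{(i)} follows.
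\end{proof}

\begin{proposition}\label{prop:forms_examples}
  Let $1\leq g^-\leq g^+\leq+\infty$. If $n\geq2$, assume also that $1-1/g^-\geq\rho_2/\rho_1$. Then there is a totally irrational $\Theta$ with
  \[
    \hat\omega=S(g^-)/\rho_1,\qquad\omega=g^+S(g^+)/\rho_1.
  \]
\end{proposition}

\begin{proof}
  Apply Proposition \ref{prop:construction} with $N=m$ to the family \eqref{eq:a_from_b}. The resulting vector $\pmb\theta$ will be the first row of $\Theta$.

  Define $w_{k,0}\in\Z$ and $\vec w_k=(w_{k,1},\ldots,w_{k,m})\in\Z^m$ by the identity
  \[
    \det(\vec v_{k-m+1},\ldots,\vec v_k,\vec u)=-w_{k,0}u_0+w_{k,1}u_1+\ldots+w_{k,m}u_m,\qquad\vec u\in\R^{m+1}.
  \]
  These integers are not all zero. Let us compute the determinant in the coordinates $u_0,\ \theta_1u_0-u_1,\ldots,\theta_mu_0-u_m$. Then $\pm w_{k,j}$ becomes the determinant of the columns $(q_l,\pmb\xi_l)$, $k-m<l\leq k$, with the $j$-th coordinate removed. We expand it along the row of the $q_l$ and apply Lemma \ref{l:determinant} with $h=m-1$ and Lemma \ref{l:admissible_forms}\,(i). For $\vec u=(1,\pmb\theta)$ we get $\pm\det(\pmb\xi_{k-m+1},\ldots,\pmb\xi_k)$, to which we apply Lemma \ref{l:determinant} with $h=m$ and with $k+1$ in place of $k$. This gives
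  \begin{equation}\label{eq:w}
    w_{k,j}\lle e^{b_jQ_k},\quad j=1,\ldots,m,\qquad
    \lambda_k:=\langle\vec w_k,\pmb\theta\rangle-w_{k,0}\lle e^{-Q_{k+1}}.
  \end{equation}

  The other rows, if there are any, will be given by expansions of Ostrowski type. For $K\subset\{10,11,\ldots\}$ put $\pmb\theta_K=\sum_{l\in K}\pmb\xi_l$. By Lemma \ref{l:summation}
  \[
    \sum_{10\leq l\leq k}q_l\lle e^{Q_k},\qquad
    \sum_{l\geq k}|\xi_{l,j}|\lle e^{-a_jQ_{k+1}}.
  \]
  In particular, the series converges absolutely. We have $\langle\vec w_k,\pmb\xi_l\rangle\equiv q_l\lambda_k\pmod1$. So, by \eqref{eq:w} and Lemma \ref{l:admissible_forms}\,(iii), the distance from $\langle\vec w_k,\pmb\theta_K\rangle$ to the nearest integer does not exceed
  \begin{equation}\label{eq:other_rows}
    |\lambda_k|\sum_{10\leq l\leq k}q_l+\sum_{j=1}^m|w_{k,j}|\sum_{l>k}|\xi_{l,j}|
    \lle e^{-(1-1/g)Q_{k+1}}.
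  \end{equation}
  The sets $K$ form a Cantor space, on which $\pmb\theta_K$ is continuous. Let $\vec c\in\Z^m\setminus\{\vec 0\}$. As $\pmb\theta$ is totally irrational, $\langle\vec c,\pmb\xi_l\rangle\neq0$ for each $l$. Hence adding or removing one element of $K$ changes $\langle\vec c,\pmb\theta_K\rangle$, and every level set of this function of $K$ is closed and nowhere dense. By Baire's theorem we can choose the rows $2,\ldots,n$ one after another among the vectors $\pmb\theta_K$ so that $\Theta$ is totally irrational. Indeed, at each step only countably many level sets have to be avoided.

  By Lemma \ref{l:computing} it remains to verify \eqref{eq:computing} for
  \[
    s_k=Q_k/S(g_k),\qquad t_k=Q_k/\rho_1.
  \]
  Since $S(g_k)\leq(\log k)^{m-1}$, we have $s_k\to\infty$, and negligible sequences are $o(s_k)$. Take $\vec x=\vec w_k$, $y_1=w_{k,0}$, and for $i\geq2$ let $y_i$ be the integer nearest to the $i$-th coordinate of $\Theta\vec x$. This point provides the first inequality in \eqref{eq:computing}, in view of \eqref{eq:w}, \eqref{eq:other_rows}, and the fact that $\liminf(1-1/g_k)\geq\rho_i/\rho_1$ for $i\geq2$.

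  To prove the second one, let $k$ be large and let $\vec z=(\vec x,\vec y)\in\Z^d$ satisfy $|\vec x|_{\pmb\sigma}\leq e^{(1-\e)s_k}$ and $|\Theta\vec x-\vec y|_{\pmb\rho}\leq e^{-(1+\e)t_k}$. Then
  \[
    |x_j|\leq e^{(1-\e)b_jQ_k},\qquad|L_1(\vec z)|\leq e^{-(1+\e)Q_k}.
  \]
  For $k-m\leq l\leq k$ we have $q_l\lle e^{Q_k}$ and, by Lemma \ref{l:admissible_forms}\,(ii),
  \[
    \xi_{l,j}\lle\exp\big(-a_jg^{1-m}Q_k\big)\leq e^{-b_jQ_k}.
  \]
  Hence, uniformly in $\vec z$,
  \[
    \langle\vec x,\vec p_l\rangle-q_ly_1=q_lL_1(\vec z)-\langle\vec x,\pmb\xi_l\rangle\lle e^{-\e b_mQ_k}=e^{-\e\sigma_ms_k}.
  \]
  The left-hand side is an integer, so it is zero. Thus $(-y_1,\vec x)$ is orthogonal to the $m+1$ linearly independent points $\vec v_{k-m},\ldots,\vec v_k$. Therefore, $\vec x=\vec 0$. Then $|y_i|<1$ for all $i$, and $\vec z=\vec 0$.
\end{proof}

\subsection{The spectrum for one linear form}

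\begin{theorem}\label{t:form}
  Let $n=1$, $m\geq2$, and let the weights $\pmb\sigma$ be arbitrary. Then $\cS_{\pmb\sigma,\pmb\rho}$ consists of the pairs $(\alpha,\beta)$ such that $1\leq\alpha\leq\beta\leq+\infty$ and either $\beta=+\infty$, or
  \[
    \sum_{j=1}^m\sigma_j\Big(\frac\beta\alpha\Big)^{m-j}\geq\alpha.
  \]
\end{theorem}

\begin{proof}
  Here $\rho_1=\rho_n=1$. As $S\geq S_0$ on $[1,+\infty)$, the conditions are necessary by Proposition \ref{prop:forms_inequality}. Suppose they hold, and define $g^-\in[1,+\infty]$ by $S(g^-)=\alpha$. Then $g^-S(g^-)\leq\beta$, so $\beta=g^+S(g^+)$ for some $g^+\in[g^-,+\infty]$. Now Proposition \ref{prop:forms_examples} gives the required form.
\end{proof}

\subsection{The spectrum for systems of linear forms}

\begin{theorem}\label{t:system}
  Let $m,n\geq2$ and $\rho_1>\rho_2$. Put
  \[
    g_\ast=\max\Big(\frac{\rho_1}{\rho_n}\,,\ \frac{\rho_1}{\rho_1-\rho_2}\Big),\qquad
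    \alpha_\ast=\frac{S(g_\ast)}{\rho_1}\,.
  \]
  Then a pair $(\alpha,\beta)$ with $\alpha_\ast\leq\alpha\leq\beta\leq+\infty$ belongs to $\cS_{\pmb\sigma,\pmb\rho}$ if and only if either $\beta=+\infty$, or
  \[
    \sum_{j=1}^m\sigma_j\Big(\frac\beta\alpha\Big)^{m-j}\geq\rho_1\alpha.
  \]
\end{theorem}

\begin{proof}
  Let $(\alpha,\beta)\in\cS_{\pmb\sigma,\pmb\rho}$ with $\alpha\geq\alpha_\ast$ and $\beta$ finite. Put $g=\beta/\alpha$, $c=\rho_1/\rho_n$, and assume that $S(g)<\rho_1\alpha$. Then $\rho_1\alpha\leq cS_0(g)$ by Proposition \ref{prop:forms_inequality}. If $g\geq c$, this gives $\rho_1\alpha\leq gS_0(g)<S(g)$. If $g<c$, it gives $\rho_1\alpha\leq cS_0(c)<S(c)\leq\rho_1\alpha_\ast$. Both are impossible, so the condition is necessary.

  Conversely, suppose the condition holds, and define $g^-$ by $S(g^-)=\rho_1\alpha$. Then $g^-\geq g_\ast$, whence $1-1/g^-\geq\rho_2/\rho_1$. Moreover, $g^-S(g^-)\leq\rho_1\beta$, so $\rho_1\beta=g^+S(g^+)$ for some $g^+\in[g^-,+\infty]$. Now Proposition \ref{prop:forms_examples} gives the required matrix.
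\end{proof}

\begin{remark}
  In the range covered by Theorem \ref{t:system}, a system has the same spectrum as its heaviest form alone, up to the normalising factor $\rho_1$. For $m,n\geq2$ our argument does not determine the spectrum when $\rho_1=\rho_2$ or when $\alpha<\alpha_\ast$, although Proposition \ref{prop:forms_inequality} is valid in those cases too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{cggms}
S.\,Chow, A.\,Ghosh, L.\,Guan, A.\,Marnat, D.\,Simmons,
\textit{Diophantine transference inequalities: weighted, inhomogeneous, and intermediate exponents.}
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (2020), 643--671.

\bibitem{datta_tamam}
S.\,Datta, N.\,Tamam,
\textit{On weighted singular vectors for multiple weights.}
arXiv:2409.17105.

\bibitem{german_weights}
O.\,N.\,German,
\textit{Transference theorems for Diophantine approximation with weights.}
Mathematika \textbf{66} (2020), 325--342.

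\bibitem{german_survey}
O.\,N.\,German,
\textit{Geometry of Diophantine exponents.}
Russian Math. Surveys \textbf{78}:2 (2023), 273--347.

\bibitem{jarnik}
V.\,Jarn\'ik,
\textit{Contribution \`a la th\'eorie des approximations diophantiennes lin\'eaires et homog\`enes.}
Czechoslovak Math. J. \textbf{4} (1954), 330--353 (in Russian, French summary).

\bibitem{kmw}
D.\,Kleinbock, N.\,Moshchevitin, B.\,Weiss,
\textit{Singular vectors on manifolds and fractals.}
Israel J. Math. \textbf{245} (2021), 589--613.

\bibitem{laurent}
M.\,Laurent,
\textit{Exponents of Diophantine approximation in dimension two.}
Canad. J. Math. \textbf{61} (2009), 165--189.

\bibitem{marnat_twisted}
A.\,Marnat,
\textit{There is no analogue to Jarn\'ik's relation for twisted Diophantine approximation.}
arXiv:1409.6665.

\bibitem{marnat_moshchevitin}
A.\,Marnat, N.\,Moshchevitin,
\textit{An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation.}
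Mathematika \textbf{66} (2020), 818--854.

\bibitem{moshchevitin_survey}
N.\,Moshchevitin,
\textit{Khintchine's singular Diophantine systems and their applications.}
Russian Math. Surveys \textbf{65}:3 (2010), 433--511.

\bibitem{moshchevitin_3}
N.\,Moshchevitin,
\textit{Exponents for three-dimensional simultaneous Diophantine approximations.}
Czechoslovak Math. J. \textbf{62} (2012), 127--137.

\bibitem{moshchevitin_two}
N.\,Moshchevitin,
\textit{Diophantine exponents for systems of linear forms in two variables.}
arXiv:1209.1697.

\bibitem{npr}
N.\,A.\,V.\,Nguyen, A.\,Po\"els, D.\,Roy,
\textit{A transference principle for simultaneous rational approximation.}
J. Th\'eor. Nombres Bordeaux \textbf{32} (2020), 387--402.

\bibitem{polya}
G.\,P\'olya,
\textit{On the mean-value theorem corresponding to a given linear homogeneous differential equation.}
Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

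\bibitem{rivard_cooke}
M.\,Rivard-Cooke,
\textit{Parametric geometry of numbers and exponents of Diophantine approximation.}
PhD thesis, University of Ottawa, 2019.

\bibitem{roy}
D.\,Roy,
\textit{On Schmidt and Summerer parametric geometry of numbers.}
Ann. of Math. \textbf{182} (2015), 739--786.

\bibitem{schleischitz}
J.\,Schleischitz,
\textit{Applications of Siegel's lemma to a system of linear forms and its minimal points.}
arXiv:1904.06121.

\bibitem{schmidt_summerer}
W.\,M.\,Schmidt, L.\,Summerer,
\textit{Simultaneous approximation to three numbers.}
Mosc. J. Comb. Number Theory \textbf{3} (2013), 84--107.

\bibitem{solan}
O.\,N.\,Solan,
\textit{Parametric geometry of numbers with general flow.}
arXiv:2106.01707.

\end{thebibliography}

\end{document}
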